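# Geometric Satake and the Springer correspondence for all representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achar, Henderson and Riche proved that, for *small* representations, the geometric Satake equivalence and the Springer correspondence together compute the Weyl group action on the zero weight space. We remove the smallness hypothesis and extend the theorem to every weight space. The coefficient ring is any Noetherian commutative ring of finite global dimension.

## 1. Introduction

Let $\Bbbk$ be a Noetherian commutative ring of finite global dimension. Sheaves have coefficients in $\Bbbk$, the topology is the classical one, and sheaf functors are derived.

Let $G\supset B\supset T$ be a connected complex reductive group, a Borel subgroup and a maximal torus. Let $U$ be the unipotent radical of $B$ and $W$ the Weyl group. Fix a nondegenerate invariant symmetric form $(\ ,\ )$ on $\mathfrak g$. Let $\mathrm{Gr}=G((t))/G[[t]]$, with $T$-fixed points $t^\nu$ for $\nu\in X_*(T)$, and let
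$$\mathcal S:\mathrm{Perv}_{G[[t]]}(\mathrm{Gr},\Bbbk)\xrightarrow{\sim}\mathrm{Rep}(\check G,\Bbbk)$$
be the Satake equivalence. Throughout, $F$ is an object on the left, $V=\mathcal S(F)$, and $V_\nu$ is the $\nu$-weight space.

For a connected reductive group $L$ with nilpotent cone $\mathcal N_L$, let
$$\mathbb S_L=\mathrm{Hom}(\mathrm{Spr},-):\mathrm{Perv}_L(\mathcal N_L,\Bbbk)\to\mathrm{Rep}(W_L,\Bbbk)$$
be the Springer functor, normalized as in [AHR].

Let $G^-$ be the kernel of the evaluation map $G[t^{-1}]\to G$ at $t=\infty$. Taking the coefficient of $t^{-1}$ gives a homomorphism $c:G^-\to\mathfrak g$. It defines a map $\pi$ from the open cell $G^-t^0\subset\mathrm{Gr}$ to $\mathfrak g$.

### 1.1. Previous results

A representation is *small* if each of its weights $\lambda$ lies in the root lattice and the convex hull of $W\lambda$ does not contain twice a root. For small $V$, the map $\pi$ is finite on the support of $F$ and sends that support into $\mathcal N_G$ [AH, Theorem 1.1]. The main theorem of [AHR] is a natural isomorphism
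$$\mathbb S_G\bigl(\pi_*(F|_{G^-t^0})\bigr)\cong V_0\otimes\mathrm{sgn}\qquad\text{for small }V.\tag{1}$$
The case $\Bbbk=\mathbb C$ is in [AH], and modular applications are in [AHJR]. Matherne [Ma] gave a mixed derived version. Bando [Ba] gave étale and mixed characteristic versions. All of these concern small representations.

For arbitrary representations there are two related lines of work. Both are in characteristic zero, and neither uses the functor $\mathbb S_G$.

* Braverman–Finkelberg [BF] and Ginzburg–Riche [GR] describe the action of $N_G(T)$ on the equivariant costalks of $F$. See also [BKK].
* Evens–Mirković [EM] showed that the local Morse groups of $F$ have the dimensions of the weight spaces. Bezrukavnikov–Boixeda Alvarez–McBreen–Yun [BBMY] recently lifted this to a monoidal isomorphism of functors, as conjectured in [FK].

### 1.2. New results

Fix $\nu\in X_*(T)$. Let $L_\nu$ be the centralizer of $\nu$ in $G$, with Lie algebra $\mathfrak l_\nu$. Its Weyl group is the stabilizer $W_\nu$ of $\nu$.

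The group $W_\nu$ acts on $V_\nu$. If $\langle\beta,\nu\rangle=0$, the reflection $s_\beta$ acts by
$$n_\beta=\varphi_\beta\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$
where $\varphi_\beta:\mathrm{SL}_2\to\check G$ is a root homomorphism. The choice of $\varphi_\beta$ does not matter, because the diagonal torus of $\mathrm{SL}_2$ acts trivially on $V_\nu$. For $\nu=0$ this is the usual action of $W$.

The orbit $Y_\nu=G^-t^\nu$ is a transversal slice to $G[[t]]t^\nu$. Put $d_\nu=\dim G[[t]]t^\nu$ and
$$F^\nu=F|_{Y_\nu}[-d_\nu],\qquad \pi_\nu:Y_\nu\to\mathfrak l_\nu,\quad \pi_\nu(gt^\nu)=\mathrm{pr}_{\mathfrak l_\nu}(c(g)),$$
where $\mathrm{pr}$ is the orthogonal projection. Let $i:\mathcal N_{L_\nu}\hookrightarrow\mathfrak l_\nu$ be the inclusion, and define
$$\Psi_\nu(F)={}^pH^0\,i^*\;{}^pH^0(\pi_{\nu!}F^\nu)\ \in\ \mathrm{Perv}_{L_\nu}(\mathcal N_{L_\nu},\Bbbk).$$
This is the largest quotient of ${}^pH^0(\pi_{\nu!}F^\nu)$ supported on the nilpotent cone.

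**Theorem A.** *For every $\nu\in X_*(T)$ and every $F\in\mathrm{Perv}_{G[[t]]}(\mathrm{Gr},\Bbbk)$ there is an isomorphism of $W_\nu$-representations, natural in $F$,*
$$\mathbb S_{L_\nu}\bigl(\Psi_\nu(F)\bigr)\cong V_\nu\otimes\mathrm{sgn}.$$

For small $V$, the complex $\pi_{0!}F^0=\pi_*(F|_{G^-t^0})$ is already perverse and supported on $\mathcal N_G$. So $\Psi_0$ extends the functor of [AHR], and the case $\nu=0$ extends (1) to all representations. Passing to the quotient is necessary (Example 6.1).

The proof rests on a second theorem. For a conic complex $K$ on a reductive Lie algebra $\mathfrak l$, let $\mathbb F(K)$ be its Fourier–Sato transform. That is, pull $K$ back to $\{(y,h)\in\mathfrak l\times\mathfrak l:\operatorname{Re}(y,h)\le0\}$ and take the $!$-direct image to the second factor. Let $\mathfrak t^\circ\subset\mathfrak t$ be the set of $G$-regular elements, and put
$$\mathcal M_\nu=\mathbb F(\pi_{\nu!}F^\nu)|_{\mathfrak t^\circ}.$$
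The group $N_G(T)$ permutes the slices compatibly with the maps $\pi_\nu$. So $\bigoplus_\nu\mathcal M_\nu$ is $N_G(T)$-equivariant, and $W$ acts on its sections.

**Theorem B.**

1. *$\mathcal M_\nu$ is naturally the constant sheaf with stalk $V_\nu$, placed in degree $0$.*
2. *Let $\sigma$ be the resulting action of $W$ on $V=\Gamma(\mathfrak t^\circ,\bigoplus_\nu\mathcal M_\nu)$. Let $\alpha$ be a simple root, with $\varphi_\alpha$ as in (S3) below. Then $\sigma(s_\alpha):V_\nu\to V_{s_\alpha\nu}$ equals $n_\alpha$ if $\langle\alpha,\nu\rangle\le0$, and equals $n_\alpha^{-1}$ if $\langle\alpha,\nu\rangle\ge0$.*

The stalks of $\mathcal M_\nu$ are Morse groups (Remark 3.2). So for a single stalk over a field of characteristic zero, part 1 is essentially contained in [BBMY]. Theorem B adds arbitrary coefficients and the explicit operators.

## 2. Results we use

### The affine Grassmannian

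Below, $Z\subset\mathrm{Gr}$ is a closed finite union of $G[[t]]$-orbits.

**(S1) Weight functors** [MV, §3]. Put $S_\nu=U((t))t^\nu$. A regular dominant cocharacter has the points $t^\nu$ as its fixed points and the $S_\nu$ as its attracting sets. The complex $R\Gamma_c(S_\nu,F)$ is $V_\nu$, placed in degree $\langle2\rho,\nu\rangle$.

**(S2) Levi restriction** [BD, §5.3]. Let $\alpha$ be a simple root, $P\supset B$ the corresponding minimal parabolic, and $M\supset T$ its Levi factor. Pull $F$ back to $\mathrm{Gr}_P$ and take the $!$-direct image to $\mathrm{Gr}_M$. After a shift on each connected component, the result is an object $F_M$ of the Satake category of $M$. The base change isomorphisms $H^*_c(S^M_\nu,F_M)\cong H^*_c(S_\nu,F)$ identify $\mathcal S_M(F_M)$ with $V|_{\check M}$.

**(S3) Root homomorphisms.** The dual group of $\mathrm{PGL}_2$ is identified with $\mathrm{SL}_2$ by its action on $H^*(\mathbb P^1)$, with ordered basis $([\mathrm{pt}],1)$. Dual to $M\to\mathrm{PGL}_2$ is a root homomorphism $\varphi_\alpha:\mathrm{SL}_2\to\check M\subset\check G$, defined over $\mathbb Z$. For $\Bbbk=\mathbb C$, the element $e=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ acts on $H^*(\mathrm{Gr}_M,F_M)$ as multiplication by $\eta$, the ample generator of $H^2$ of each component [YZ, §5].

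**(S4) Change of rings** [MV, §§9–12]. The category $\mathrm{Perv}_{G[[t]]}(Z,\Bbbk)$ has a projective generator $\mathcal P_Z(\Bbbk)=\Bbbk\otimes^L_{\mathbb Z}\mathcal P_Z(\mathbb Z)$. The $\mathbb Z$-module $\mathcal S(\mathcal P_Z(\mathbb Z))$ is free. The representation $\mathcal S(\mathcal P_Z(\Bbbk))$ is obtained from it by extension of scalars.

**(S5) Slices** (see [KWWY, §2], [Zh, §2.3]). The group $A_\nu=G[[t]]\cap t^\nu G^-t^{-\nu}$ and the stabilizer of $t^\nu$ in $G^-$ are unipotent. Their Lie algebras are, respectively,
$$\bigoplus_\beta\ \bigoplus_{0\le n<\langle\beta,\nu\rangle}\mathfrak g_\beta t^n\qquad\text{and}\qquad\bigoplus_\beta\ \bigoplus_{\langle\beta,\nu\rangle\le n<0}\mathfrak g_\beta t^n .$$
The action map $A_\nu\times Y_\nu\to\mathrm{Gr}$ is an open embedding. If $t^\nu\in Z$, then $Z\cap Y_\nu$ is affine and loop rotation contracts it to $t^\nu$.

It follows that $\mathrm{pr}_{\mathfrak l_\nu}\circ c$ kills the stabilizer, so $\pi_\nu$ is well defined. Since $\dim A_\nu=d_\nu$, it also follows that $F^\nu$ is perverse.

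### Fourier transform and Springer theory

A complex is *conic* for an action of $\mathbb R_{>0}$ or $\mathbb C^\times$ if its cohomology sheaves are locally constant along the orbits.

**(F1)** [KS, §3.7]. Direct images under equivariant maps preserve conic complexes. If $K$ is conic for a linear action on $\mathbb C^m$ with positive weights, then $R\Gamma_c(\mathbb C^m,K)\cong R\Gamma_{\{0\}}(\mathbb C^m,K)$.

**(F2)** [KS, §§3.7, 10.3]. On $\mathbb C^\times$-conic constructible complexes on $\mathfrak l$, the functor $\mathbb T=\mathbb F[\dim\mathfrak l]$ is an equivalence and is exact for the perverse $t$-structure. Its square is pullback by $-1$.

**(F3)** Let $\mu:\tilde{\mathfrak l}\to\mathfrak l$ be the Grothendieck–Springer map. For a finitely generated $\Bbbk$-module $E$, put $\mathrm{Groth}(E)=\mu_*\underline E[\dim\mathfrak l]$. Define $\mathrm{Spr}(E)$ similarly from the Springer resolution, so that $\mathrm{Spr}=\mathrm{Spr}(\Bbbk)$. Then:

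* $\mathrm{Groth}(E)$ is the intermediate extension of its restriction to any dense Zariski open set of regular semisimple elements, because $\mu$ is small.
* $\mathbb T(\mathrm{Spr}(E))\cong\mathrm{Groth}(E)$. For $E=\Bbbk$, the $W_L$-action on $\mathrm{Spr}$ corresponds to the action by deck transformations, twisted by $\mathrm{sgn}$. This is [AHJR, Lemma 2.2 and Theorem 1.1], combined with (F2).
* The functor $\mathbb S_L$ is exact [AHR, Proposition 7.10].

We do not use the isomorphism (1).

## 3. Springer theory for cones

In this section $L\supset B_L\supset T$ is any connected reductive group with a Borel subgroup and a maximal torus. Write $\mathfrak b=\mathfrak t\oplus\mathfrak n$ for the Lie algebra of $B_L$. Fix a cocharacter $\gamma$ of $T$ that is positive on the roots of $\mathfrak n$. Let $\mathfrak t^\circ$ be any nonempty $W_L$-stable Zariski open set of regular elements of $\mathfrak t$, and put $\mathfrak l^\circ=\mathrm{Ad}(L)\mathfrak t^\circ$.

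**Definition.** An *admissible cone* consists of an affine $L\times\mathbb C^\times$-variety $X$, a Whitney stratification by stable subvarieties, and an equivariant morphism $\pi:X\to\mathfrak l$, where $\mathbb C^\times$ scales $\mathfrak l$. We require:

* (a) $\mathbb C^\times$ contracts $X$ to a point $o$.
* (b) The point $o$ is the only fixed point of $\gamma$.
* (c) For $h\in\mathfrak t^\circ$ and $x\ne o$, the function $f_h=(\pi(\cdot),h)$ has nonzero differential at $x$ along the stratum through $x$.

Put $X^+=\{x:\lim_{z\to0}\gamma(z)x=o\}$. This is a closed $B_L$-stable subset, and $\pi(X^+)\subset\mathfrak n$. In particular $f_h$ vanishes on $X^+$.

The nilpotent cone $\mathcal N_L$, stratified by orbits and with $\pi$ the inclusion, is admissible. Indeed, $f_h$ is critical at $x$ exactly when $[h,x]=0$, and this forces $x=0$.

The following proposition is our substitute for the finiteness of $\pi$. Its proof is in the spirit of Braden's hyperbolic localization theorem [Br].

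**Proposition 3.1.** *Let $\mathcal F$ be constructible for the given stratification, and let $h\in\mathfrak t^\circ$. Then restriction is an isomorphism*
$$R\Gamma_c(\{\operatorname{Re}f_h\le0\},\mathcal F)\xrightarrow{\sim}R\Gamma_c(X^+,\mathcal F).$$

*Proof.* Put $\xi=\operatorname{Re}f_h$ and $\Omega=X\smallsetminus X^+$. Let $K$ be the complex on $\Omega$ obtained by restricting $\mathcal F$ to $\Omega\cap\{\xi\le0\}$ and extending by zero. We must show that $R\Gamma_c(\Omega,K)=0$.

*Step 1.* Let $u:\{\xi<0\}\hookrightarrow\Omega$ be the inclusion. By (c) and Thom's first isotopy lemma, near any point of $\Omega\cap\{\xi=0\}$ the stratified space $\Omega$ is a product with an interval, and $\xi$ is the projection to the interval. Hence
$$K\cong u_*u^*\mathcal F.\tag{2}$$

*Step 2.* Choose generators $x_1,\dots,x_n$ of $\mathbb C[X]$ that vanish at $o$ and are homogeneous for both $\mathbb C^\times$ and $\gamma$. Their $\mathbb C^\times$-weights are positive. Let $b_i$ be the $\gamma$-weight of $x_i$.

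If all coordinates with $b_i<0$ vanish at a point $x$, then $\lim_{z\to0}\gamma(z)x$ exists, and it equals $o$ by (b). So $X^+$ is the zero set of these coordinates. Put
$$\Sigma=\{x\in X:\max_{b_i<0}|x_i|=1\}.$$
The action of $\gamma$ gives a homeomorphism $\mathbb R_{>0}\times\Sigma\to\Omega$. Let $p:\Omega\to\Sigma$ be the projection. The cohomology sheaves of $K$ are locally constant on the fibres of $p$, so $K\cong p^*p_*K$ [KS, Proposition 2.7.8]. Therefore $p_!K\cong p_*K[-1]$.

*Step 3.* Let $q:\Omega\to\mathbb C^m$ have the following components:
$$f_h,\qquad x_j\quad(b_j=0),\qquad x_i^{\,b_j}x_j^{\,-b_i}\quad(b_i<0<b_j).$$
They are $\gamma$-invariant, so $q=q|_\Sigma\circ p$. On $\Sigma$, a bound on $q$ bounds every coordinate, so $q|_\Sigma$ is proper. Step 2 now gives $q_!K\cong q_*K[-1]$.

The components of $q$ are homogeneous of positive degree for $\mathbb C^\times$, so $q_!K$ is $\mathbb R_{>0}$-conic. By (F1),
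$$R\Gamma_c(\Omega,K)\cong R\Gamma_{\{0\}}(\mathbb C^m,q_!K)\cong R\Gamma_{q^{-1}(0)}(\Omega,K)[-1].$$
Since $f_h$ is a component of $q$, the set $q^{-1}(0)$ is disjoint from $\{\xi<0\}$. The last term therefore vanishes by (2). ∎

**Remark 3.2.** Regard $u$ as a map into $X$. By (2), the cone of $\mathcal F_{\{\xi\le0\}}\to u_*u^*\mathcal F$ is supported at $o$. By (F1), $R\Gamma_c(X,u_*u^*\mathcal F)=0$. So the complex in Proposition 3.1 is the Morse group $(R\Gamma_{\{\xi\ge0\}}\mathcal F)_o$.

Call $\mathcal F$ *good* if it is an $L$-equivariant perverse sheaf, constructible for the stratification, and
$$E(\mathcal F):=R\Gamma_c(X^+,\mathcal F)$$
is concentrated in degree $0$.

Let $\mathcal F$ be good. By base change, $\mathbb F(\pi_!\mathcal F)|_{\mathfrak t^\circ}$ is the $!$-direct image of the pullback of $\mathcal F$ to $\{(x,h)\in X\times\mathfrak t^\circ:\operatorname{Re}f_h(x)\le0\}$. Restricting to the closed subset $X^+\times\mathfrak t^\circ$ gives a morphism
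$$\mathbb F(\pi_!\mathcal F)|_{\mathfrak t^\circ}\xrightarrow{\sim}\underline{E(\mathcal F)},\tag{3}$$
which is an isomorphism by Proposition 3.1. The left side is $N_L(T)$-equivariant, and $\mathfrak t^\circ$ is connected. Taking sections makes $E(\mathcal F)$ a representation of $W_L$.

For a conic complex $K$ on $\mathfrak l$, write $\mathcal L(K)=\mathbb F(K)|_{\mathfrak l^\circ}$. By (F2), the functor $\mathcal L[\dim\mathfrak l]$ is $t$-exact.

**Lemma 3.3.** *Let $\mathcal F$ be good, and put $E=E(\mathcal F)$.*

1. *$\mathcal L(\pi_!\mathcal F)$ is a local system, and $E\cong\mathrm{Hom}(\mu_*\underline\Bbbk|_{\mathfrak l^\circ},\mathcal L(\pi_!\mathcal F))$ as $W_L$-representations. Here $W_L$ acts on the right side by deck transformations.*
2. *There is a morphism $\kappa:\pi_!\mathcal F\to\mathrm{Spr}(E)$ such that $\mathcal L(\kappa)$ is injective.*

*Proof.* Write $\tilde{\mathfrak l}=\{(gB_L,h):h\in\mathrm{Ad}(g)\mathfrak b\}$. By base change, $\mu^*\mathbb F(\pi_!\mathcal F)$ is the $!$-direct image of the pullback of $\mathcal F$ to
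$$\{(x,gB_L,h)\in X\times\tilde{\mathfrak l}:\operatorname{Re}(\pi(x),h)\le0\}.$$
This set contains the closed subset $\{x\in gX^+\}$, because $(\mathfrak n,\mathfrak b)=0$.

The direct image from that subset is pulled back from the direct image along $L\times^{B_L}X^+\to L/B_L$. By equivariance the latter is a local system with stalk $E$. It is constant because $L/B_L$ is simply connected. Restriction therefore gives a morphism
$$\mu^*\mathbb F(\pi_!\mathcal F)\to\underline E.\tag{4}$$

Every point of $\mu^{-1}(\mathfrak l^\circ)\cong L/T\times\mathfrak t^\circ$ has the form $(gB_L,\mathrm{Ad}(g)h)$ with $h\in\mathfrak t^\circ$. The stalk of (4) there is the $g$-translate of the map in Proposition 3.1. So (4) is an isomorphism over $\mathfrak l^\circ$, where $\mu$ is a connected Galois covering.

It follows that $\mathcal L(\pi_!\mathcal F)$ is a local system. The Hom module in part 1 is the module of sections of its pullback to the covering, and this is $E$. The connected group $L$ acts trivially on these sections. The deck transformation $(gT,h)\mapsto(g\dot w^{-1}T,wh)$, followed by translation by $\dot w$, preserves $\{T\}\times\mathfrak t^\circ$ and acts on it by $w$. So the two actions of $W_L$ agree. This proves part 1.

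The adjoint of (4) is a morphism $\mathbb T(\pi_!\mathcal F)\to\mathrm{Groth}(E)$. By (F2) and (F3), it is $\mathbb T(\kappa)$ for some $\kappa:\pi_!\mathcal F\to\mathrm{Spr}(E)$. Over $\mathfrak l^\circ$ it is, up to shift and isomorphism, the unit $\mathcal L(\pi_!\mathcal F)\to\mu_*\mu^*\mathcal L(\pi_!\mathcal F)$. This map is injective. ∎

Every $\mathcal G\in\mathrm{Perv}_L(\mathcal N_L)$ is good. Indeed, $\mathbb T(\mathcal G)$ is perverse, so $\mathbb F(\mathcal G)$ is generically concentrated in degree $0$. By Proposition 3.1 and equivariance, its stalks on $\mathfrak l^\circ$ are isomorphic to $E(\mathcal G)$. The same reasoning shows that $\mathcal G\mapsto E(\mathcal G)$ is exact.

The next lemma is the familiar Fourier description of the Springer functor. We prove it for completeness.

**Lemma 3.4.** *For $\mathcal G\in\mathrm{Perv}_L(\mathcal N_L)$ there is a natural isomorphism $\mathbb S_L(\mathcal G)\cong E(\mathcal G)\otimes\mathrm{sgn}$.*

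*Proof.* By (F3) and Lemma 3.3(1), restriction to $\mathfrak l^\circ$ gives a $W_L$-equivariant map
$$\theta_{\mathcal G}:\mathbb S_L(\mathcal G)\otimes\mathrm{sgn}=\mathrm{Hom}(\mathrm{Groth}(\Bbbk),\mathbb T\mathcal G)\to E(\mathcal G).$$
It is always injective, since $\mathrm{Groth}(\Bbbk)$ has no nonzero quotient supported off $\mathfrak l^\circ$. It is bijective when $\mathcal G$ has the form $\mathrm{Spr}(E)$, since intermediate extension is fully faithful.

For general $\mathcal G$, Lemma 3.3(2) gives an exact sequence
$$0\to\mathcal G'\to\mathcal G\xrightarrow{\kappa}\mathrm{Spr}(E)\to\mathcal G''\to0$$
with $E(\mathcal G')=0$. The source and target of $\theta$ are exact functors. The maps $\theta_{\mathcal G'}$ and $\theta_{\mathrm{Spr}(E)}$ are surjective, and $\theta_{\mathcal G''}$ is injective. By the four lemma, $\theta_{\mathcal G}$ is surjective. ∎

**Theorem 3.5.** *Let $\mathcal F$ be a good sheaf on an admissible cone. Let $\Psi(\mathcal F)$ be the largest quotient of ${}^pH^0(\pi_!\mathcal F)$ supported on $\mathcal N_L$. Then, naturally in $\mathcal F$,*
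$$\mathbb S_L(\Psi(\mathcal F))\cong E(\mathcal F)\otimes\mathrm{sgn}.$$

*Proof.* Put $\mathcal Q={}^pH^0(\pi_!\mathcal F)$. The functor $\mathcal L[\dim\mathfrak l]$ is $t$-exact, and it sends $\pi_!\mathcal F$ to a perverse sheaf by Lemma 3.3(1). Hence $\mathcal L(\mathcal Q)\cong\mathcal L(\pi_!\mathcal F)$ canonically.

Since $\mathrm{Spr}(E(\mathcal F))$ is perverse and supported on $\mathcal N_L$, the map ${}^pH^0(\kappa)$ factors as
$$\mathcal Q\twoheadrightarrow\Psi(\mathcal F)\to\mathrm{Spr}(E(\mathcal F)).$$
Apply $\mathcal L[\dim\mathfrak l]$. The first arrow remains an epimorphism. The composite becomes a monomorphism by Lemma 3.3(2). So the first arrow becomes an isomorphism.

We obtain a natural isomorphism $\mathcal L(\pi_!\mathcal F)\cong\mathcal L(\Psi(\mathcal F))$. By Lemma 3.3(1), it gives $E(\mathcal F)\cong E(\Psi(\mathcal F))$ as $W_L$-representations. Lemma 3.4 completes the proof. ∎

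## 4. The slices are admissible

From now on $\mathfrak t^\circ$ is again the set of $G$-regular elements, and $\gamma$ is a regular dominant cocharacter for $G$. Choose $Z$ containing $t^\nu$ and the support of $F$. Put $X_\nu=Z\cap Y_\nu$, stratified by its intersections with the $G[[t]]$-orbits. Let $z\in\mathbb C^\times$ act by the loop rotation $t^{-1}\mapsto zt^{-1}$.

**Proposition 4.1.** *$(X_\nu,\pi_\nu)$ is an admissible cone for $L_\nu$, with $o=t^\nu$.*

*Proof.* Equivariance of $\pi_\nu$ is immediate. The orbit stratification of $Z$ is Whitney. By (S5), $A_\nu\times X_\nu$ is open in $Z$ and carries the product stratification. So the stratification of $X_\nu$ is Whitney, and its strata are transversal intersections.

Condition (a) is part of (S5). Every point $t^\lambda$ is fixed by loop rotation, so $t^\nu$ is the only such point in $X_\nu$. This gives (b).

For (c) we use the Manin triple that underlies the Poisson structure on the slices; compare [EM, KWWY]. Give $\mathfrak g((t))$ the form $\omega(a,b)=\operatorname{Res}(a,b)\,dt$. The subalgebra $\mathfrak g[[t]]$ is its own orthogonal complement. The same then holds for the stabilizer $\mathfrak g_x$ of any $x\in\mathrm{Gr}$, which is a conjugate of $\mathfrak g[[t]]$.

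Suppose that $f_h$ is critical at $x\in X_\nu$ along its stratum. Take $b\in\mathfrak g_x$ and write $b=b_-+b_+$, with $b_-\in t^{-1}\mathfrak g[t^{-1}]$ and $b_+\in\mathfrak g[[t]]$. The vector $b_-\cdot x=-b_+\cdot x$ is tangent both to $Y_\nu$ and to $G[[t]]x$. Hence it is tangent to the stratum.

For $g\in G^-$ we have $f_h(gx)=f_h(x)+(c(g),h)$. Therefore
$$0=df_h(b_-\cdot x)=\omega(b_-,h)=\omega(b,h).$$
Thus $h\in\mathfrak g_x^\perp=\mathfrak g_x$.

By the Iwasawa decomposition, write $x=t^\lambda u\,G[[t]]$ with $u\in U((t))$. Then $\mathrm{Ad}(u^{-1})h\in\mathfrak g[[t]]$. Since $h$ is regular, $v\mapsto\mathrm{Ad}(v)h$ is an isomorphism of varieties $U\to h+\operatorname{Lie}U$. Hence $u\in U[[t]]$ and $x=t^\lambda$. As observed above, this forces $x=t^\nu$. ∎

*Proof of Theorem B(1).* The open embedding $A_\nu\times X_\nu\to Z$ is $T$-equivariant. Taking attracting sets gives
$$A_\nu^+\times X_\nu^+\cong Z\cap S_\nu,\qquad A_\nu^+=A_\nu\cap U[[t]].\tag{5}$$
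As a $T$-variety, $A_\nu^+$ is a vector space in which each positive root $\beta$ occurs with multiplicity $\max(0,\langle\beta,\nu\rangle)$. Hence $2\dim A_\nu^+-d_\nu=\langle2\rho,\nu\rangle$.

The sheaf $F$ is constant along $A_\nu^+$. So the Künneth formula, the complex orientation of $A_\nu^+$ and (S1) give
$$R\Gamma_c(X_\nu^+,F^\nu)\cong R\Gamma_c(S_\nu,F)[\langle2\rho,\nu\rangle]=V_\nu .$$
Thus $F^\nu$ is good, with $E(F^\nu)=V_\nu$. Now apply (3). ∎

## 5. Proof of Theorem B(2)

We characterize $\sigma$ in equivariant cohomology and reduce to rank one, following the method of [BF, GR]. Fix a simple root $\alpha$ and put $s=s_\alpha$. Since $\sigma(s)^2=1$, it suffices to treat weights $\nu$ with
$$n:=-\langle\alpha,\nu\rangle\ge0 .$$
In Steps 1–3 we take $\Bbbk=\mathbb C$.

Let $R=H_T^*(\mathrm{pt})$. We identify a character of $T$ with the Euler class of the corresponding line. Put $H_\nu=H_T^*(\{t^\nu\},F)$. The group $N_G(T)$ gives $R$-semilinear maps $w:H_\nu\to H_{w\nu}$.

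The complexes $R\Gamma_c(X_\nu^+,F)$ and $R\Gamma_c(S_\nu,F)$ each lie in a single degree. So their equivariant cohomology is free over $R$, with lowest degree part $V_\nu$. Restricting from $X_\nu^+$ and from $S_\nu$ to the point $t^\nu$ gives maps
$$r_\nu^+:V_\nu\to H_\nu\qquad\text{and}\qquad r_\nu:V_\nu\to H_\nu .$$
Both are injective by the localization theorem, since $t^\nu$ is the only $T$-fixed point of $S_\nu$. The Thom class of $A_\nu^+$ restricts to its Euler class at the origin, so (5) gives
$$r_\nu=\chi_\nu\,r_\nu^+,\qquad \chi_\nu=\prod_{\beta>0}\beta^{\max(0,\langle\beta,\nu\rangle)}.\tag{6}$$

**Step 1: a formula for $\sigma(s)$.** Restrict from $\{(x,h):\operatorname{Re}f_h(x)\le0\}$ to $\{t^\nu\}\times\mathfrak t^\circ$, for all $\nu$ at once. This gives an $N_G(T)$-equivariant morphism from $\bigoplus_\nu\mathcal M_\nu$ to the pullback to $\mathfrak t^\circ$ of $\bigoplus_\nu F_{t^\nu}[-d_\nu]$.

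Take $T$-equivariant cohomology in degree zero. We obtain a $W$-equivariant map
$$V\to H^*(\mathfrak t^\circ)\otimes\bigoplus_\nu H_\nu,$$
where $W$ acts on $V$ by $\sigma$. As a $T$-equivariant morphism, our restriction factors through the restriction (3) to $X_\nu^+\times\mathfrak t^\circ$. So the displayed map sends $v\in V_\nu$ to $1\otimes r_\nu^+(v)$. It follows that
$$r^+_{w\nu}\circ\sigma(w)=w\circ r_\nu^+ .$$

Since $s$ permutes the positive roots other than $\alpha$, we have $\chi_{s\nu}=\alpha^n s(\chi_\nu)$. By (6),
$$r_{s\nu}(\sigma(s)v)=\alpha^n\,s(r_\nu(v))\qquad(v\in V_\nu).\tag{7}$$
As $r_{s\nu}$ is injective, it remains to prove that
$$r_{s\nu}(n_\alpha v)=\alpha^n\,s(r_\nu(v)).\tag{8}$$

**Step 2: reduction to rank one.** Use the notation of (S2), and let $U_P$ be the unipotent radical of $P$. We have inclusions $\{t^\nu\}\subset U_P((t))t^\nu\subset S_\nu$. By base change, and ignoring shifts, $r_\nu$ factors as
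$$V_\nu\xrightarrow{\,r_\nu^M\,}H_T^*(\{t^\nu\},F_M)=H^*_{T,c}\bigl(U_P((t))t^\nu,F\bigr)\longrightarrow H_\nu .$$
The equality and the last arrow are $R$-linear. They commute with $s$, because a lift of $s$ lies in $M$ and normalizes $U_P$. So (8) for $(M,F_M)$ implies (8) for $(G,F)$.

**Step 3: rank one.** By semisimplicity we may assume that $F_M$ is simple. Schubert varieties in $\mathrm{Gr}_M$ are rationally smooth, so $F_M=\underline{\mathbb C}_D[m]$ for a Schubert variety $D$ of dimension $m$.

The weights are $\nu_0,\dots,\nu_m$, with $\langle\alpha,\nu_j\rangle=2j-m$ and $s\nu_j=\nu_{m-j}$. The cell $D\cap S^M_{\nu_j}$ is a vector space of dimension $j$ on which $T$ acts by $\alpha$. Let $v_j$ be its orientation class. Then
$$r^M_{\nu_j}(v_j)=\alpha^j\in R.$$

As an element of $H^*(D)$, the class $v_j$ is the positive generator of $H^{2j}(D,\mathbb Z)$. The variety $D$ is the $2m$-skeleton of a component of $\mathrm{Gr}_{\mathrm{PGL}_2}$. That component is homotopy equivalent to $\Omega S^3$, whose integral cohomology is a divided power algebra. Hence $v_j=\eta^j/j!$, and (S3) gives $v_j=e^jv_0/j!$.

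Identify the representation with binary forms of degree $m$, with $ey=x$ and $v_0=y^m$. Then $v_j=\binom mj x^jy^{m-j}$. Since $n_\alpha y=x$ and $n_\alpha x=-y$, we get
$$n_\alpha v_j=(-1)^jv_{m-j}.$$
For $v=v_j$, the left side of (8) is therefore $(-1)^j\alpha^{m-j}$. The right side is $\alpha^{m-2j}(-\alpha)^j$. These agree, which proves Theorem B(2) for $\Bbbk=\mathbb C$.

**Step 4: arbitrary coefficients.** The identification in Theorem B(1) and the action $\sigma$ are built from $*$-pullbacks, $!$-direct images, restrictions to closed subsets and orientation classes. All of these commute with $\Bbbk\otimes^L_{\mathbb Z}-$.

So by (S4), the operators $\sigma(s)$ and $n_\alpha$ for $\mathcal P_Z(\Bbbk)$ arise from those for $\mathcal P_Z(\mathbb Z)$ by extension of scalars. The module $\mathcal S(\mathcal P_Z(\mathbb Z))$ is free. Thus the case $\Bbbk=\mathbb C$ implies the assertion for $\mathcal P_Z(\mathbb Z)$, and hence for every $\mathcal P_Z(\Bbbk)$.

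Finally, any $F$ supported on $Z$ is a quotient of a finite sum of copies of $\mathcal P_Z(\Bbbk)$. Both operators are natural in $F$, and $F\mapsto V_\nu$ is exact. The assertion follows for $F$. ∎

## 6. Proof of Theorem A, and complements

*Proof of Theorem A.* By Section 4 and Theorem 3.5, there is a natural isomorphism
$$\mathbb S_{L_\nu}(\Psi_\nu(F))\cong V_\nu\otimes\mathrm{sgn},$$
where $W_\nu$ acts on $V_\nu$ through $\sigma$. It remains to identify this action with the one in §1.2.

Let $\beta$ be a root with $\langle\beta,\nu\rangle=0$. Write $\beta=w\alpha$ with $\alpha$ simple. By Theorem B(2), $\sigma(s_\alpha)$ acts on $V_{w^{-1}\nu}$ by $n_\alpha$. By the same theorem, $\sigma(w):V_{w^{-1}\nu}\to V_\nu$ is given by an element $\tilde w\in N_{\check G}(\check T)(\Bbbk)$ that lifts $w$.

So $\sigma(s_\beta)$ acts on $V_\nu$ by $\tilde w\,n_\alpha\,\tilde w^{-1}$. This is the element $n_\beta$ attached to the root homomorphism $\tilde w\,\varphi_\alpha\,\tilde w^{-1}$. These reflections generate $W_\nu$, so the two actions agree. ∎

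**Example 6.1 (the quotient is needed).** Take $G=\mathrm{PGL}_2$, $\Bbbk=\mathbb C$ and $V=\mathrm{Sym}^4\mathbb C^2$. Then $W$ acts trivially on $V_0$, so $V_0\otimes\mathrm{sgn}=\mathrm{sgn}$. The sign-isotypic summand of $\mathrm{Spr}$ is the skyscraper sheaf $\delta$ at $0$. Applying (F1) twice gives
$$\mathrm{Hom}(\delta,\pi_{0!}F^0)=H^0_c(X_0,F^0)=H^0_{\{t^0\}}(\mathrm{Gr},F)=0 .$$
The last group vanishes because $F$ is simple and is not supported at $t^0$. So $\mathrm{Hom}(\mathrm{Spr},\pi_{0!}F^0)$ is not isomorphic to $V_0\otimes\mathrm{sgn}$.

Finally, let $\Bbbk$ be a field. The functor $\mathbb S_G$ sends simple objects to simple modules or to zero, and each simple module occurs exactly once [AHJR, Corollary 5.3]. For a simple $\Bbbk W$-module $E$, let $\mathrm{IC}_E$ be the simple perverse sheaf with $\mathbb S_G(\mathrm{IC}_E)=E\otimes\mathrm{sgn}$.

**Corollary 6.2.** *For every representation $V$, in any characteristic, the composition multiplicities satisfy*
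$$[V_0:E]=[\Psi_0(F):\mathrm{IC}_E]=[{}^pH^0(\pi_{0!}F^0):\mathrm{IC}_E].$$

*Proof.* The first equality follows from Theorem A and the exactness of $\mathbb S_G$. By the proof of Theorem 3.5, the exact functor $\mathcal L[\dim\mathfrak g]$ kills the kernel of ${}^pH^0(\pi_{0!}F^0)\to\Psi_0(F)$. By Lemma 3.4, it does not kill $\mathrm{IC}_E$. This gives the second equality. ∎

## References

* [AH] P. Achar, A. Henderson, *Geometric Satake, Springer correspondence and small representations*, Selecta Math. 19 (2013), 949–986.
* [AHJR] P. Achar, A. Henderson, D. Juteau, S. Riche, *Weyl group actions on the Springer sheaf*, Proc. London Math. Soc. 108 (2014), 1501–1528.
* [AHR] P. Achar, A. Henderson, S. Riche, *Geometric Satake, Springer correspondence, and small representations II*, Represent. Theory 19 (2015), 94–166.
* [Ba] K. Bando, *Geometric Satake equivalence in mixed characteristic and Springer correspondence*, arXiv:2101.11813.
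* [BBMY] R. Bezrukavnikov, P. Boixeda Alvarez, M. McBreen, Z. Yun, *Affine Springer fiber and the small quantum group*, arXiv:2604.11966.
* [BD] A. Beilinson, V. Drinfeld, *Quantization of Hitchin's integrable system and Hecke eigensheaves*, preprint.
* [BF] A. Braverman, M. Finkelberg, *Dynamical Weyl groups and equivariant cohomology of transversal slices on affine Grassmannians*, Math. Res. Lett. 18 (2011).
* [BKK] P. Baumann, J. Kamnitzer, A. Knutson, *The Mirković–Vilonen basis and Duistermaat–Heckman measures*, arXiv:1905.08460.
* [Br] T. Braden, *Hyperbolic localization of intersection cohomology*, Transform. Groups 8 (2003), 209–216.
* [EM] S. Evens, I. Mirković, *Characteristic cycles for the loop Grassmannian and nilpotent orbits*, Duke Math. J. 97 (1999).
* [FK] M. Finkelberg, D. Kubrak, *Vanishing cycles on Poisson varieties*, arXiv:1212.3051.
* [GR] V. Ginzburg, S. Riche, *Differential operators on $G/U$ and the affine Grassmannian*, arXiv:1306.6754.
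* [KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
* [KWWY] J. Kamnitzer, B. Webster, A. Weekes, O. Yacobi, *Yangians and quantizations of slices in the affine Grassmannian*, Algebra Number Theory 8 (2014).
* [Ma] J. Matherne, *Derived geometric Satake equivalence, Springer correspondence, and small representations*, Ph.D. thesis, Louisiana State University, 2016.
* [MV] I. Mirković, K. Vilonen, *Geometric Langlands duality and representations of algebraic groups over commutative rings*, Ann. of Math. 166 (2007), 95–143.
* [YZ] Z. Yun, X. Zhu, *Integral homology of loop groups via Langlands dual groups*, Represent. Theory 15 (2011).
* [Zh] X. Zhu, *An introduction to affine Grassmannians and the geometric Satake equivalence*, IAS/Park City Math. Ser. 24 (2017).
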